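\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\loc{\mathrm{loc}}

\title{\large On the optimal regularity of American exercise boundaries\\ with regime-switching uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact smoothness of the exercise boundaries of the finite-horizon American put when the local volatility, the interest rate and the dividend yield switch between finitely many regimes. If the transition rates are known, each boundary has a locally Lipschitz second derivative. Its third derivative jumps, by an explicit amount, precisely when it crosses the boundary of a directly accessible regime transversally. If the rates are only known to lie in intervals, the derivative of each worst-case boundary is log-Lipschitz. Under arbitrary compact constraints on the rates out of each regime it is $1/2$-H\"older continuous. All three results are sharp, even when only a constant volatility switches. In particular, the infinite differentiability known for one or two volatility regimes fails for three.
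\end{abstract}

\section{Introduction}

Consider a filtered probability space carrying a Brownian motion $B$ and a process $Y$ with values in $\mathcal S=\{1,\dots,m\}$, which jumps from $i$ to $j\ne i$ with predictable intensity $\pi_t[i,j]$. For each $i$ we are given a non-empty compact set $A_i\subset[0,\infty)^{m-1}$. We call the set-up \emph{admissible}, and write $\pi\in\mathcal A$, if $(\pi_t[i,j])_{j\neq i}\in A_i$ at all times. The rates are \emph{known} if every $A_i$ is a single point $(q_{ij})_{j\ne i}$. The uncertainty is of \emph{box type} if every $A_i$ is a product $\prod_{j\neq i}A_{ij}$.

In regime $i$ the interest rate is $r_i$, the dividend yield is $\delta_i$ and the local volatility is $\sigma_i(\cdot)$. With $a_i=\sigma_i^2/2$ and $\mu_i=r_i-\delta_i-a_i$, the logarithm of the asset price follows
\[
dX_t=\mu_{Y_t}(X_t)\,dt+\sigma_{Y_t}(X_t)\,dB_t .
\]
The operators attached to the model are
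\[
L_i=a_i\partial_{xx}+\mu_i\partial_x-r_i,\qquad
H_i(z)=\min_{q\in A_i}\sum_{j\ne i}q_j(z_j-z_i),\quad z\in\R^m .
\]
Let $g(x)=(1-e^x)_+$. With time $t$ left to maturity, the worst-case value of an American put with unit strike is
\begin{equation}\label{value}
v_i(x,t)=\inf_{\pi\in\mathcal A}\ \sup_{\tau\le t}\ E_{x,i}\Big(e^{-\int_0^\tau r_{Y_s}ds}g(X_\tau)\Big).
\end{equation}
For known rates this is the usual price. We shall see that in regime $i$ the put is exercised when $x\le b_i(t)$. Our subject is the smoothness of the curves $b_1,\dots,b_m$ on $(0,\infty)$, under the following standing assumption.

\medskip\noindent
\textbf{(A1)} For each $i$, $r_i>0$ and $\delta_i\in\R$. The function $\sigma_i$ is smooth, bounded together with its derivatives, and bounded below by a positive constant.
\medskip

The answer depends on what is known about the rates. Theorems \ref{thm:unc} and \ref{thm:known} give the following bounds for small $h>0$, locally uniformly in $t>0$:
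\begin{equation}\label{three}
\begin{array}{ll}
\text{known rates:}&|b_i''(t+h)-b_i''(t)|\le Ch,\\[2pt]
\text{box uncertainty:}&|b_i'(t+h)-b_i'(t)|\le Ch\log(1/h),\\[2pt]
\text{arbitrary }A_i\text{:}&|b_i'(t+h)-b_i'(t)|\le C\sqrt h.
\end{array}
\end{equation}
By Theorem \ref{thm:sharp}, none of them can be improved. For known rates we also identify the obstruction. Let $\Gamma_i(t)>0$ be the cash gamma $(\partial_{xx}-\partial_x)v_i$ at $(b_i(t)+,t)$. Then for every $t>0$,
\begin{equation}\label{jump}
b_i'''(t+)-b_i'''(t-)=\sum_{j\neq i:\ b_j(t)=b_i(t)}\frac{q_{ij}\,\Gamma_j(t)}{a_i(b_i(t))\,\Gamma_i(t)}\,\big|b_j'(t)-b_i'(t)\big|^3 .
\end{equation}

Without switching, the put boundary is continuous by Jacka \cite{Jacka}, and it is infinitely differentiable through its link with the Stefan problem (Friedman \cite{Friedman}, Schaeffer \cite{Schaeffer}, Chen and Chadam \cite{CC}). Bayraktar and Xing \cite{BX} obtain infinite differentiability for jump diffusions with a sufficiently regular jump law. De Angelis and Lamberton \cite{DL} give a probabilistic proof of $C^1$ regularity for one-dimensional diffusions, and Jeon, Kim and Oh \cite{JKO} study interior smoothness in the Heston model.

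With switching, Buffington and Elliott \cite{BE} analyse the put under an ordering of the boundaries, and Le and Wang \cite{LW} study the value function and the stopping rule for a class of convex payoffs. The result closest to ours is that of Yi \cite{Yi}: if the volatility switches between two constants, then both boundaries are infinitely differentiable. Theorem \ref{thm:sharp} shows that this is false for three constants, on an open set of parameters.

Box uncertainty is the setting of Jacka and Ocejo \cite{JO}, whose paper is our starting point. For known rates they study continuity of the value function and its smoothness inside the continuation region. They then show that a constant rate matrix is the worst case under a well-ordering condition. Lv, Wu, Xiong and Zhang \cite{LWXZ} prove smooth fit in a related robust problem. We know of no earlier result on the differentiability of worst-case boundaries, and we need no ordering condition. In the well-ordered case we show that the boundaries never meet and are infinitely differentiable (Corollary \ref{cor:order}).

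In Section \ref{sec:cont} we prove that the boundaries are locally Lipschitz. In Section \ref{sec:smooth} we express $b_i'$ as the flux of a heat equation whose source carries the influence of the other regimes, and deduce \eqref{three} and \eqref{jump}. The argument needs no information about the set of times at which boundaries meet. Whether crossing times can accumulate is left open. Section \ref{sec:ext} constructs the models that attain the bounds.

\section{Continuity of $b$}\label{sec:cont}

We bound the time increments of $v_i-g$ from above and its spatial growth from below. Together, the two bounds give Theorem \ref{thm:lip}.

Fix $\Lambda>0$ with $\sum_jq_j\le\Lambda$ for all $q\in A_i$ and all $i$, and put
\[
u_i=v_i-(1-e^x),\qquad \theta_i=\partial_tu_i,\qquad F_i=r_i-\delta_ie^x-H_i(u).
\]
Note that $H_i(u)=H_i(v)$. Unless stated otherwise, estimates and function spaces are local in $\R\times(0,\infty)$, and $c,C$ are positive constants that may depend on the compact set considered. Membership of $L^p$, $W^{1}_p$ or the parabolic Sobolev space $W^{2,1}_p$ is meant for every finite $p$. We use the maximum principles, Hopf's lemma, and the $L^p$ and Schauder estimates for linear parabolic equations as found in \cite{LSU,Lieberman}.

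The first lemma comes from a fixed point argument, which is given in Appendix \ref{app:lemma}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The function $v_i$ is continuous on $\R\times[0,\infty)$, belongs to $W^{2,1}_p$, and satisfies
\begin{equation}\label{VI}
\min\{(\partial_t-L_i)v_i-H_i(v),\ v_i-g\}=0\quad\text{a.e.}
\end{equation}
The infimum in \eqref{value} is attained by feedback rates that realise the minimum in $H_i(v)$.
\item[(b)] The function $u_i$ is non-decreasing in $t$, and $e^{-x}u_i$ is non-decreasing in $x$.
\item[(c)] For $t>0$ we have $0<v_i\le1$. There is $b_*<0$, independent of the sets $A_j$, such that $v_i=g$ for $x\le b_*$.
\end{enumerate}
\end{lemma}

Thus, for $t>0$, the exercise region is the closed set
\[
\{v_i=g\}=\{u_i=0\}=\{x\le b_i(t)\},
\]
where $b_i$ is non-increasing and $b_*\le b_i<0$. Since $u_i\ge0$ and $\partial_xu_i$ is continuous, $\partial_xu_i$ vanishes on this set. The set is the closure of its interior, so \eqref{VI} gives
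\begin{equation}\label{ueq}
(\partial_t-L_i)u_i=-F_i\one_{\{u_i>0\}}\ \text{ a.e.},\qquad F_i\ge0\ \text{ on }\{u_i=0\}.
\end{equation}

\begin{proposition}\label{prop:time}
The functions $\theta_i$ and $\partial_{xx}u_i$ are locally bounded, and for small $h>0$,
\begin{equation}\label{timebd}
0\le u_i(x,t)-u_i(x,t-h)\le Ch\,(x-b_i(t))_+ .
\end{equation}
\end{proposition}

\begin{proof}
The quotients $w_j=(u_j(x,t)-u_j(x,t-h))/h$ are non-negative and bounded in $L^p$, uniformly in $h$. Where $u_i(x,t)>0$, the expression $(\partial_t-L_i)v_i-H_i(v)$ vanishes at time $t$ and is non-negative at time $t-h$. Hence
\[
(\partial_t-L_i)w_i\le\Lambda\sum_jw_j
\]
there. On $\{u_i=0\}$ we have $w_i=0$, so the left side vanishes a.e.\ and the inequality persists. The local maximum principle now bounds $w_i$ uniformly in $h$. This bounds $\theta_i$, and \eqref{ueq} bounds $\partial_{xx}u_i$.

Fix $t_1$ and let $x_1=b_i(t_1)$. Then $w_i(x_1,t)=0$ for $t\le t_1$. On $[x_1,x_1+1]\times[t_1/2,t_1]$ consider
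\[
C_2\big(1-e^{-\kappa(x-x_1)}\big)+C_1(t_1-t).
\]
If $\kappa$, $C_1$ and $C_2$ are chosen large, in this order, the maximum principle shows that this function dominates $w_i$. Taking $t=t_1$ gives \eqref{timebd}.
\end{proof}

\begin{proposition}\label{prop:nondeg}
We have $F_i>0$ on $\{u_i=0\}$, and
\begin{equation}\label{quad}
c\,(x-b_i(t))_+^2\le u_i(x,t)\le C\,(x-b_i(t))_+^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $G=r_i-\delta_ie^x-\min_{q\in A_i}\sum_{j\ne i}q_ju_j$, so that $G\le F_i\le G+\Lambda u_i$. By Lemma \ref{lem:basic}(b), $\partial_x(e^{-x}G)\le-r_ie^{-x}$. By Proposition \ref{prop:time}, $G$ is Lipschitz in $t$.

Suppose that $u_i=F_i=0$ at $(x_0,t_0)$. For a large constant $N$ we then have $G<0$ in the wedge $\{t\le t_0,\ x-x_0>N(t_0-t)\}$ near that point. By \eqref{ueq}, in this wedge $u_i>0$ and
\[
(\partial_t-L_i+\Lambda)u_i\ge-G>0 .
\]
Hopf's lemma gives $\partial_xu_i(x_0,t_0)>0$, a contradiction.

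By compactness, $F_i(b_i(t),t)\ge c$. In $\{u_i>0\}$ we have
\[
a_i\partial_{xx}u_i=\theta_i+F_i-\mu_i\partial_xu_i+r_iu_i\ \ge\ F_i-\mu_i\partial_xu_i .
\]
The last expression is continuous and is at least $c-C(x-b_i(t))$. Integrating twice proves the lower bound in \eqref{quad} within a fixed distance of $b_i(t)$, and monotonicity in $x$ extends it to compact sets. The upper bound holds because $\partial_{xx}u_i$ is bounded.
\end{proof}

We combine these bounds as in \cite{DL}.

\begin{theorem}\label{thm:lip}
Each $b_i$ is locally Lipschitz continuous on $(0,\infty)$.
\end{theorem}

\begin{proof}
Let $\eta=b_i(t-h)-b_i(t)\ge0$. By \eqref{quad} and \eqref{timebd} at $x=b_i(t-h)$, we have $c\eta^2\le u_i(x,t)\le Ch\eta$.
\end{proof}

\section{Smoothness of $b$}\label{sec:smooth}

Fix $i$. We straighten the boundary and normalise the diffusion coefficient by setting
\begin{equation}\label{frame}
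y=\int_{b_i(t)}^x a_i(\xi)^{-1/2}d\xi .
\end{equation}
Write $x(y,t)$ for the inverse map and $\hat w(y,t)=w(x(y,t),t)$. In $\{x>b_i(t)\}$ we have $(\partial_t-L_i)\theta_i=S_i$, where $S_i=\partial_tH_i(u)$ is locally bounded. Hence $\Theta=\hat\theta_i$ satisfies, for $y>0$,
\begin{equation}\label{Theta}
\Theta_t-\Theta_{yy}=R:=M\Theta_y-r_i\Theta+\hat S_i,\qquad
M=\frac{b_i'}{\sqrt{a_i(b_i)}}+\frac{\mu_i-a_i'/2}{\sqrt{a_i}}\big(x(y,t)\big).
\end{equation}

\begin{proposition}\label{prop:stefan}
The function $\Theta$ vanishes at $y=0$ and belongs to $W^{2,1}_p$ up to $y=0$. Moreover $\theta_i\in W^1_p$, $v_i\in C^1$ and $b_i\in C^1$. With $p_i(t)=\partial_x\theta_i(b_i(t)+,t)$,
\begin{equation}\label{stefan}
\Gamma_i\,b_i'=-p_i<0,\qquad \Gamma_i(t)=\partial_{xx}u_i(b_i(t)+,t)=\frac{F_i(b_i(t),t)}{a_i(b_i(t))}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{timebd}, $0\le\Theta\le Cy$. The coefficient $M$ is bounded by Theorem \ref{thm:lip}, so the $L^p$ theory of the Dirichlet problem gives $\Theta\in W^{2,1}_p$ up to $y=0$. Since $\theta_i=0$ for $x\le b_i(t)$, it follows that $\theta_i\in W^1_p$. In particular $\theta_i$ is continuous and $v_i\in C^1$.

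The function $\partial_x\theta_i$ is continuous up to the boundary from the right. By \eqref{ueq}, so is $\partial_{xx}u_i$, with the stated limit. For $z>0$, the derivative of $t\mapsto\partial_xu_i(b_i(t)+z,t)$ is $\partial_x\theta_i+b_i'\partial_{xx}u_i$. Integrating in $t$ and letting $z\downarrow0$ gives $p_i+\Gamma_ib_i'=0$ a.e. As $p_i$ and $\Gamma_i>0$ are continuous, $b_i\in C^1$.

Finally, $S_i\ge-\Lambda\theta_i$, so $\Theta$ is a non-negative supersolution of a linear equation. If it vanished at an interior point it would vanish at all earlier times, which contradicts $v_i>0$. Hopf's lemma gives $p_i>0$.
\end{proof}

The function $\Gamma_i$ is Lipschitz and $\Theta_y(0,t)=\sqrt{a_i(b_i(t))}\,p_i(t)$. The regularity of $b_i'$ is therefore governed by the flux $\Theta_y(0,\cdot)$, which is estimated in Appendix \ref{app:flux}. We write $C_t^\gamma$ for the locally bounded functions that are H\"older of order $\gamma$ in $t$, locally uniformly in $y\geq 0$. For $\gamma=0$ only boundedness is meant, and for $1<\gamma<2$ we mean that the $t$-derivative lies in $C_t^{\gamma-1}$.

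For estimates at a given time $t_0$, let
\[
\rho=y+|t-t_0|^{1/2},\qquad M_0=M(0,t_0).
\]
The function $e^{M_0y/2}\Theta$ has the same flux as $\Theta$, and it solves the heat equation with source
\begin{equation}\label{gauge}
R_0=e^{M_0y/2}\big[(M-M_0)\Theta_y-(r_i+M_0^2/4)\Theta+\hat S_i\big].
\end{equation}

\begin{theorem}\label{thm:unc}
For arbitrary compact sets $A_j$, each $b_i'$ is locally $1/2$-H\"older continuous. Under box uncertainty,
$|b_i'(t+h)-b_i'(t)|\le Ch\log(1/h)$ for small $h>0$, locally uniformly in $t>0$.
\end{theorem}

\begin{proof}
The source $R$ in \eqref{Theta} is bounded. Lemma \ref{lem:A1} gives $\Theta_y\in C_t^{1/2}$, and the first claim follows from \eqref{stefan}.

In the box case let $q_j^-=\min A_{ij}$ and $q_j^+=\max A_{ij}$. Then, a.e.,
\begin{equation}\label{boxS}
S_i=\sum_{j\ne i}q^-_j(\theta_j-\theta_i)+\sum_{j\ne i}(q_j^+-q_j^-)(\theta_j-\theta_i)\one_{\{u_j<u_i\}} .
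\end{equation}
Each $\theta_j$ is Lipschitz in $x$ and $1/2$-H\"older in $t$, so the first sum is a constant plus $O(\rho)$. Where $u_j<u_i$, \eqref{quad} gives $(x-b_j(t))_+\le Cy$, and then \eqref{timebd} gives $\theta_i+\theta_j\le Cy$. So the second sum is $O(\rho)$. By the first claim, $M-M_0=O(\rho)$.

Thus $R_0$ is a constant plus $O(\rho)$, locally uniformly in $t_0$. Lemma \ref{lem:A2} with $\gamma=1$ completes the proof.
\end{proof}

For known rates the source has only a kink along each of the other boundaries. These kinks can be removed by an explicit correction.

\begin{theorem}\label{thm:known}
Suppose that the rates are known. Then $v_i$ has locally Lipschitz first derivatives, and $b_i$ has a locally Lipschitz second derivative. The function
\begin{equation}\label{structure}
b_i'''-\sum_{j\ne i}\frac{q_{ij}\,\Gamma_j}{a_i(b_i)\,\Gamma_i}\,(b_j'-b_i')^3\,\one_{\{b_j>b_i\}}
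\end{equation}
agrees a.e.\ with a continuous function. The one-sided derivatives of $b_i''$ exist everywhere and satisfy \eqref{jump}. Finally, $b_i$ is infinitely differentiable outside the closed nowhere dense set $\bigcup_{j\ne i}\partial\{t:b_j(t)=b_i(t)\}$.
\end{theorem}

\begin{proof}
Here $S_i=\sum_{j\ne i}q_{ij}(\theta_j-\theta_i)$. Below, $\alpha\in(0,1/2)$ and $\gamma\in(1/2,1)$ are arbitrary, and each step is carried out for all regimes at once.

\smallskip\noindent\textbf{(I) Two derivatives.}
Since $\theta_j\in W^1_p$, it is jointly $\gamma$-H\"older, and $u_j\in C^{1,\gamma}$. Both $M$ and $\Theta_y$ lie in $C_t^{1/2}$, so $R\in C_t^\alpha$. Lemma \ref{lem:A1} gives $\Theta_y\in C^\gamma_t$. Then $b_i'\in C^\gamma$ by \eqref{stefan}, so $R\in C_t^\gamma$, and the lemma gives $\Theta_y\in C_t^{1+\alpha}$. As $\Gamma_i\in C^{1,\gamma}$, we obtain $p_i,b_i'\in C^{1,\alpha}$.

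Now $R_t\in L^p$. The $L^p$ estimates for difference quotients show that $Z=\Theta_t$ belongs to $W^{2,1}_p$ up to $y=0$, where it vanishes. Hence $Z$ and $\Theta_y$ are jointly $\gamma$-H\"older. In the original variables this says, for each $j$, that
\begin{equation}\label{kinks}
\partial_x\theta_j-p_j\one_{\{x>b_j\}}\quad\text{and}\quad\partial_t\theta_j+b_j'p_j\one_{\{x>b_j\}}\quad\text{are jointly $\gamma$-H\"older.}
\end{equation}
In particular $u_j\in C^{1,1}$, and so $\Gamma_j\in C^{1,1}$. The second derivatives of $u_j$ are continuous up to the boundary from the right, with limits
\begin{equation}\label{hess}
\partial_{xx}u_j=\Gamma_j,\qquad\partial_{xt}u_j=-\Gamma_jb_j',\qquad\partial_{tt}u_j=\Gamma_j(b_j')^2 .
\end{equation}

\smallskip\noindent\textbf{(II) The correction.}
In the coordinates \eqref{frame} of regime $i$, the boundary of regime $j$ is the curve $y=d_j(t)$, where $d_j=\int_{b_i}^{b_j}a_i^{-1/2}$. Differentiating $b_j=x(d_j,t)$ gives $b_j'=x_t(d_j,t)+\sqrt{a_i(b_j)}\,d_j'$. Since $\partial_t\hat\theta_j=\partial_t\theta_j+x_t\partial_x\theta_j$, we deduce from \eqref{kinks} that
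\[
q_{ij}\,\partial_t\hat\theta_j+c_j\one_{\{y>d_j\}}\in C_t^\gamma,\qquad\text{where } c_j=q_{ij}\sqrt{a_i(b_j)}\,p_j\,d_j'\in C^{1,\alpha}.
\]
Define
\[
E(y,t)=\frac12\sum_{j\ne i}c_j\big[(d_j)_+^2-(d_j-y)_+^2\big].
\]
Then $E(0,t)=0$, the derivative $E_y=\sum c_j(d_j-y)_+$ is Lipschitz, and $E_{yy}=-\sum c_j\one_{\{y<d_j\}}$. Differentiate \eqref{Theta} in $t$ and subtract $E_t-E_{yy}$. For each $j$ the two indicators add up to one, so
\begin{equation}\label{corrected}
(\partial_t-\partial_{yy})(Z-E)=M_t\Theta_y+MZ_y-E_t+R_1,\qquad R_1\in C_t^\gamma .
\end{equation}
By (I), the right side lies in $C_t^\alpha$. Lemma \ref{lem:A1} gives $(Z-E)_y\in C_t^\gamma$, and so $Z_y\in C^\gamma_t$. Therefore $p_j'$, $b_j''$ and $c_j'$ lie in $C^\gamma$, and the right side of \eqref{corrected} lies in $C_t^\gamma$. A last application of the lemma shows that
\begin{equation}\label{fluxsing}
\big(\sqrt{a_i(b_i)}\,p_i\big)'-\sum_{j\ne i}c_j\,(d_j)_+=(Z-E)_y(0,\cdot)\in C^1 .
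\end{equation}
Thus $p_i\in C^{1,1}$, and $b_i'=-p_i/\Gamma_i\in C^{1,1}$.

\smallskip\noindent\textbf{(III) The third derivative.}
Write $\equiv$ for equality a.e.\ up to a continuous function, and put $e_j=b_j'-b_i'$. If a continuous function vanishes on $\{b_j=b_i\}$, then its product with $\one_{\{b_j>b_i\}}$ is continuous. On $\{b_j=b_i\}$ we have $d_j'=e_j/\sqrt{a_i(b_i)}$. Hence \eqref{fluxsing} and $p_j=-\Gamma_jb_j'$ give
\[
\big(a_i(b_i)p_i\big)''\equiv-\sum_{j\ne i}q_{ij}\Gamma_j\,b_j'\,e_j^2\,\one_{\{b_j>b_i\}} .
\]
Let $\Phi=a_i(b_i)\Gamma_i=r_i-\delta_ie^{b_i}-\sum_{j\ne i}q_{ij}u_j(b_i(t),t)$. By \eqref{hess}, and because $e_j=0$ a.e.\ on $\{b_j=b_i\}$,
\[
\Phi''\equiv-\sum_{j\ne i}q_{ij}\Gamma_je_j^2\,\one_{\{b_j<b_i\}}\equiv\sum_{j\ne i}q_{ij}\Gamma_je_j^2\,\one_{\{b_j>b_i\}} .
\]
Differentiating $\Phi b_i'=-a_i(b_i)p_i$ twice yields
\[
\Phi\, b_i'''\equiv\sum_{j\ne i}q_{ij}\Gamma_j\,e_j^3\,\one_{\{b_j>b_i\}},
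\]
which is \eqref{structure}.

The function $e_j^3\one_{\{b_j>b_i\}}$ is continuous at $t$ unless $b_j(t)=b_i(t)$ and $e_j(t)\neq0$. In that case it has one-sided limits and jumps by $|e_j(t)|^3$, whichever the sign of $e_j(t)$. This proves \eqref{jump}.

\smallskip\noindent\textbf{(IV) Infinite differentiability.}
We adapt the bootstrap of \cite{Schaeffer}. Let $t_0$ lie outside the exceptional set. Near $(b_i(t_0),t_0)$, each $u_j$ vanishes identically, or has boundary $b_i$, or is positive. For regime $j$ use the coordinate $y=\int_{b_i(t)}^xa_j^{-1/2}$.

Suppose that all $u_j$ and $\theta_j$ belong, in these coordinates and on each closed side of $y=0$, to the parabolic H\"older class of non-integer order $\ell>1$. This is true for $\ell=3/2$. By \eqref{stefan}, $b_i'\in C^{(\ell-1)/2}$, so the changes between the coordinates of different regimes have order $\ell+1$. The functions $u_j$ and $\theta_j$ therefore solve heat equations whose sources have order $\ell-1$ on each side.

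If $b_j=b_i$, these are Dirichlet problems in $y>0$. If $u_j>0$, the odd and even parts in $y$ solve a Dirichlet and a Neumann problem in $y>0$. All boundary data are zero. The Schauder estimates raise the order to $\ell+1$, and induction completes the proof.
\end{proof}

\section{Extremal regularity scenarios}\label{sec:ext}

In this section $r_i=r$, $\delta_i=0$, and every $\sigma_i$ is constant. The three bounds in \eqref{three} are already attained within this class.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] For $m=3$ there is a non-empty open set of volatilities and known positive rates for which some boundary is not three times differentiable.
\item[(ii)] There is a model with $m=4$ and box uncertainty, with all $A_{ij}\subset(0,\infty)$, in which some boundary $b$ satisfies, at some $t_0>0$ and for all small $h>0$,
\[
|b'(t_0+h)-b'(t_0)|\ge c\,h\log(1/h).
\]
\item[(iii)] There is a model with $m=5$ in which some boundary $b$ satisfies, at some $t_0>0$ and for all small $h>0$,
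\[
|b'(t_0+h)-b'(t_0-h)|\ge c\sqrt h .
\]
\end{enumerate}
\end{theorem}

We first find a transversal crossing between two regimes that do not communicate, and then couple them weakly. The next lemma shows that the crossing survives.

\begin{lemma}\label{lem:stab}
If the volatilities converge to positive limits and the sets $A_j$ converge in the Hausdorff metric, then the boundaries converge in $C^1_{\loc}(0,\infty)$ to those of the limiting model. The constants in \eqref{quad} can be chosen uniformly along the sequence.
\end{lemma}

\begin{proof}
Let $\mathcal T^n$ and $\mathcal T$ be the contractions of Appendix \ref{app:lemma}, with a common $\Lambda$, and let $v^n$ and $v$ be their fixed points. In the supremum norm on $\R\times[0,T]$ we have $\|v^n-v\|\le C\|\mathcal T^nv-\mathcal Tv\|$. This tends to zero, since $v$ is uniformly continuous there: it tends uniformly to $1$ and $0$ as $x\to-\infty$ and $x\to+\infty$.

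Hence $F_i^n\to F_i$ locally uniformly, and every limit of zeros of $u_i^n$ is a zero of $u_i$. So the lower bound for $F_i^n(b_i^n(t),t)$ is uniform in $n$. All other constants in Section \ref{sec:cont} and in the first part of Theorem \ref{thm:unc} depend only on this bound and on bounds for the data. Thus \eqref{quad} holds uniformly and $(b_i^n)$ is bounded in $C^{1,1/2}_{\loc}$. By \eqref{quad}, its only limit point is $b_i$.
\end{proof}

Fix $0<s_2<\sigma$. Given $s_3\in(0,s_2)$ and $\lambda_1,\lambda_2>0$, consider two models with known rates. In both, regime 1 has volatility $\sigma$ and jumps at rate $\lambda_1$ to regime 3, which is absorbing and has volatility $s_3$.
\begin{itemize}
\item In Model I, regime 2 is absorbing and has volatility $s_2$.
\item In Model II, regime 2 has volatility $\sigma$ and jumps at rate $\lambda_2$ to regime 4, which is absorbing and has volatility $s_2$.
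\end{itemize}

\begin{proposition}\label{prop:cross}
In each model the parameters can be chosen so that, at some $t_0>0$,
\[
b_1(t_0)=b_2(t_0)<\min_{j\ge3}b_j(t_0),\qquad b_1'(t_0)\ne b_2'(t_0).
\]
\end{proposition}

\begin{proof}
Let $v^s$ and $b^s$ be the Black--Scholes value and boundary for volatility $s$. We use three classical facts. The function $v^s$ is convex in $e^x$, and $b^s\ge\log(2r/(2r+s^2))$, the perpetual boundary \cite{PS}. Also $b^s(t)\sim-s\sqrt{t|\log t|}$ as $t\downarrow0$ \cite{BBRS}.

For $s<\sigma$ and $\lambda\ge0$, let $v^{s,\lambda}$, $u^{s,\lambda}$ and $b^{s,\lambda}$ belong to a regime of volatility $\sigma$ which jumps at rate $\lambda$ to an absorbing regime of volatility $s$. Write $L$, $a$ and $\mu$ for the operator and coefficients with volatility $\sigma$.

\smallskip\noindent\textbf{(I)} \emph{We have $b^{s,\lambda}<b^s$, and $b^{s,\lambda}(t)\to b^s(t)$ as $\lambda\to\infty$.}

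By convexity, on $\{x>b^s\}$,
\[
(\partial_t-L)v^s=-\tfrac12(\sigma^2-s^2)(\partial_{xx}-\partial_x)v^s\le0 .
\]
So $v^s$ is a subsolution of the obstacle problem for $v^{s,\lambda}$, and $v^s\le v^{s,\lambda}$. On $\{x>b^s\}$ the difference $v^{s,\lambda}-v^s$ is a supersolution for $\partial_t-L+\lambda$, and its source does not vanish identically at any time. It is therefore positive there. If $b^{s,\lambda}(t)=b^s(t)$, the difference and its $x$-derivative would vanish at that point, contrary to Hopf's lemma.

Let $T_\lambda$ be the jump time. Since $v^s\ge g$ is $1$-Lipschitz in $x$ and non-decreasing in $t$,
\[
v^{s,\lambda}-v^s\le E\sup_{t\le T_\lambda}|\mu t+\sigma B_t|\to0\qquad(\lambda\to\infty).
\]
Between the two boundaries, $(a\partial_{xx}+\mu\partial_x)u^{s,\lambda}\ge r$. Both boundaries lie in $[b_*,0]$. Hence $c\,(b^s-b^{s,\lambda})^2\le u^{s,\lambda}(b^s(t),t)$ with $c$ independent of $\lambda$, and the right side tends to zero.

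\smallskip\noindent\textbf{(II)} \emph{For $\lambda<\lambda'$ in a bounded set and $t$ in a compact subset of $(0,\infty)$,}
\begin{equation}\label{speed}
\eta:=b^{s,\lambda'}(t)-b^{s,\lambda}(t)\ge c\,(\lambda'-\lambda).
\end{equation}

Since $v^{s,\lambda'}\ge v^s$, comparison gives $w=v^{s,\lambda}-v^{s,\lambda'}\ge0$. On $\{x>b^{s,\lambda'}\}$,
\[
(\partial_t-L+\lambda)w=(\lambda'-\lambda)(v^{s,\lambda'}-v^s).
\]
The right side is non-negative. By (I) and monotonicity in $\lambda'$, it is at least $c(\lambda'-\lambda)$ for $0\le x\le1$. The boundaries are uniformly Lipschitz by Lemma \ref{lem:stab}. Hopf's barrier and \eqref{quad} therefore give, for $0\le z\le|b_*|$,
\[
c(\lambda'-\lambda)z\le w(b^{s,\lambda'}(t)+z,t)\le u^{s,\lambda}(b^{s,\lambda'}(t)+z,t)\le C(\eta+z)^2 .
\]
Small values of $z$ exclude $\eta=0$, and $z=\eta$ gives \eqref{speed}.

\smallskip\noindent\textbf{(III)} \emph{For fixed $s$ and $\lambda$, we have $b^{s,\lambda}(t)<b^{s_2}(t)$ for all small $t$.}

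Hold the put until maturity, use put--call parity, and keep the call payoff only if no jump occurs. This gives
\[
u^{s,\lambda}(x,t)\ge e^{-(r+\lambda)t}E\big(e^{x+\mu t+\sigma B_t}-1\big)_+-rt .
\]
Take $s'\in(s_2,\sigma)$ and $x=-s'\sqrt{t|\log t|}$. The expectation equals $t^{1/2+s'^2/(2\sigma^2)+o(1)}$, which is much larger than $t$. Hence $b^{s,\lambda}(t)<x<b^{s_2}(t)$ for small $t$.

\smallskip\noindent\textbf{(IV)} \emph{Choice of the parameters.}

Take $s_3$ so small that $b^{s_3}(1)>b^{s_2}(1)$. By (I), there is $\lambda_0>0$ with $b^{s_3,\lambda_0}(1)>b^{s_2}(1)$. By (III), the reverse strict inequality holds at some $t_1<1$. By (I) again, both inequalities remain true with $b^{s_2,\lambda_2}$ in place of $b^{s_2}$ if $\lambda_2$ is large. So in either model $b^{s_3,\lambda}-b_2$ has a zero in $[t_1,1]$ for every $\lambda$ near $\lambda_0$.

Let $N$ be the set of $t\in[t_1,1]$ at which one of these curves $b^{s_3,\lambda}$ touches $b_2$ tangentially. By \eqref{speed}, the parameter $\lambda=\lambda(t)$ is unique. As $t'\to t$ within $N$,
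\[
c\,|\lambda(t')-\lambda(t)|\le|b_2(t')-b^{s_3,\lambda(t)}(t')|=o(|t'-t|).
\]
A function with zero derivative relative to a set maps that set to a Lebesgue null set. Choose $\lambda_1$ near $\lambda_0$ and outside $\lambda(N)$. The crossing is then transversal, and by (I) the other boundaries lie strictly above it.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:sharp}.}
(i) By Lemma \ref{lem:stab}, every model with known rates that is close enough to Model I has a transversal crossing of $b_1$ and $b_2$. If all its rates are positive, the jump \eqref{jump} of $b_1'''$ is positive.

\smallskip
(ii) In Model II, take $A_{12}=[\varepsilon,2\varepsilon]$ and replace every other zero rate by $\varepsilon$. For small $\varepsilon>0$ the conclusion of Proposition \ref{prop:cross} persists. Measure time from the crossing, so that $t_0=0$, and use the coordinates \eqref{frame} of regime 1.

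Near the crossing $u_3=u_4=0$, and so $F_1,F_2=r+O(\rho^2)$. Regimes 1 and 2 have the same volatility, whence $\Gamma_1(0)=\Gamma_2(0)=\Gamma:=r/a$. For $j=1,2$ put $z_j=(x-b_j(t))_+$, so that $z_1=\sqrt a\,y$. Since $\partial_x\theta_j$ is H\"older continuous up to the boundary,
\[
\theta_j=p_j(0)z_j+O(\rho^{3/2}).
\]
Integrating \eqref{ueq} twice in $x$ gives
\[
u_j=\frac\Gamma2z_j^2+\frac{p_j(0)-\mu\Gamma}{6a}z_j^3+O(\rho^{7/2}).
\]
Let $k=\sqrt a\,(p_2(0)-p_1(0))=-\sqrt a\,\Gamma\,(b_2'(0)-b_1'(0))$, which is not zero. Using $z_2^2=z_1^2-2(b_2'(0)-b_1'(0))tz_1+O(\rho^4)$, we find
\[
u_2-u_1=ky\Big(t+\frac{y^2}6\Big)+O(\rho^{7/2}),\qquad\theta_2-\theta_1=ky+O(\rho^{3/2}).
\]
In $Q_\eta=(0,\eta)\times(-\eta^2,\eta^2)$, the signs of $u_2-u_1$ and $k(t+y^2/6)$ can differ only if $y\le\eta^{5/4}$ or $|t+y^2/6|\le C\eta^{9/4}$. These points make up a fraction $O(\eta^{1/4})$ of $Q_\eta$. Also $M-M_0=O(\rho^{3/2})$, by Theorem \ref{thm:unc} and because the volatility is constant. It follows from \eqref{gauge} and \eqref{boxS} that
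\[
R_0=k_1y\pm\varepsilon k\,y\,\one_{\{t>-y^2/6\}}+R_2,
\]
where $k_1$ is a constant and the $L^4$ mean of $R_2$ over $Q_\eta$ is $O(\eta^{17/16})$.

Consider the increment of the flux over $[0,h]$. By Lemma \ref{lem:A2}, the first and last terms contribute $O(h)$. By Lemma \ref{lem:A3}, the middle term contributes at least $ch\log(1/h)$ in absolute value. Since $\Gamma_1$ is Lipschitz, \eqref{stefan} proves (ii) for $b=b_1$.

\smallskip
(iii) Add to Model I an absorbing regime 4 with volatility $\sigma$. By \eqref{speed} with $\lambda=0$, we have $u_4>0$ at the crossing point $(x_*,t_0)$. Consider the vectors $J_j=(u_j,\partial_xu_j,\theta_j)$ at $(x_0,t_0)$, with $x_0>x_*$. As $x_0\downarrow x_*$,
\[
\frac{J_j}{x_0-x_*}\to\Gamma_j(t_0)\,\big(0,\,1,\,-b_j'(t_0)\big),\qquad j=1,2 .
\]
Thus $J_1,J_2,J_4$ are linearly independent for some $x_0\in(x_*,0)$. Choose $\ell\in\R^4$ with $\ell_3=0$ and $\sum_j\ell_jJ_j=(0,0,1)$.

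Add a regime 5, which no other regime can enter, with
\[
A_5=\{\varepsilon\ell^-,\ \varepsilon\ell^+\},
\]
where $\ell^\pm$ are the positive and negative parts of $\ell$. If $\varepsilon=0$, then $b_5(t_0)>x_0$ for small $\sigma_5$, and $b_5(t_0)<x_0$ for $\sigma_5=\sigma$. By Lemma \ref{lem:stab} and the intermediate value theorem, we can choose $\varepsilon>0$ and $\sigma_5$ so that $b_5(t_0)=x_0$.

Shift $t_0$ to $0$ and use the coordinates of regime 5. With $D=\sum_j\ell_j(u_j-u_5)$,
\[
S_5=\varepsilon\sum_j\ell_j^-(\theta_j-\theta_5)+\varepsilon\,\one_{\{D<0\}}\,\partial_tD .
\]
The point $(x_0,0)$ lies in the continuation regions of regimes 1, 2 and 4, so the interior Schauder estimates apply to them. Moreover $u_5=\frac12\Gamma_5(0)a_5y^2+O(\rho^3)$. By the choice of $\ell$, there is $\kappa\in\R$ with
\[
D=t-\kappa y^2+O(\rho^{5/2}),\qquad\partial_tD=1+O(\rho^{1/2}).
\]
The signs of $D$ and $t-\kappa y^2$ differ on a fraction $O(\eta^{1/2})$ of $Q_\eta$. Therefore
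\[
R_0=k_1-\varepsilon\one_{\{t>\kappa y^2\}}+R_2,
\]
where $k_1$ is a constant and the $L^4$ mean of $R_2$ over $Q_\eta$ is $O(\eta^{1/8})$. By Lemmas \ref{lem:A2} and \ref{lem:A3}, the flux changes over $[-h,h]$ by at least $c\sqrt h-Ch^{9/16}$ in absolute value. This proves (iii) for $b=b_5$.\hfill$\Box$

\begin{remark}
In the models of (ii) and (iii), no constant rate matrix attains the infimum in \eqref{value} for all initial conditions. Otherwise Theorem \ref{thm:known} would apply to the worst-case boundaries.
\end{remark}

The well-ordered case lies at the opposite extreme. Suppose that $\sigma_1<\dots<\sigma_m$ and that the uncertainty is of box type with $A_{ij}\subset(0,\infty)$. Put $q_{ij}=\min A_{ij}$ for $j>i$ and $q_{ij}=\max A_{ij}$ for $j<i$. Assume that, whenever $i<j$,
\begin{equation}\label{order}
\sum_{k\ge l}\frac{q_{ik}}{a_i}\le\sum_{k\ge l}\frac{q_{jk}}{a_j}\quad(l>j),\qquad
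\sum_{k\le l}\frac{q_{ik}}{a_i}\ge\sum_{k\le l}\frac{q_{jk}}{a_j}\quad(l<i).
\end{equation}
It is shown in \cite[Section 4]{JO} that $v$ is then the value for the known rates $q_{ij}$, and that $v_1\le\dots\le v_m$.

\begin{corollary}\label{cor:order}
Under these assumptions $b_1>\dots>b_m$ on $(0,\infty)$, and all the boundaries are infinitely differentiable.
\end{corollary}

\begin{proof}
Suppose that $b_i(t)=b_j(t)$ with $i<j$. From $u_i\le u_j$ we get $\Gamma_i(t)\le\Gamma_j(t)$. At the common boundary point, $u_k$ is non-decreasing in $k$ and vanishes for $k\le j$. Summation by parts and \eqref{order} give
\[
\Gamma_i=\frac r{a_i}-\sum_{k>j}\frac{q_{ik}}{a_i}u_k>\frac r{a_j}-\sum_{k>j}\frac{q_{jk}}{a_j}u_k=\Gamma_j,
\]
a contradiction. Now apply the last statement of Theorem \ref{thm:known}.
\end{proof}

Condition \eqref{order} is empty for $m=2$, so the corollary contains the smoothness result of \cite{Yi} in the present setting.

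\appendix

\section{Estimates of the boundary flux}\label{app:flux}

Let $P(y,t)=y(4\pi t^3)^{-1/2}e^{-y^2/4t}$ for $t>0$, and $P=0$ for $t\le0$. Suppose that $\Theta\in W^{2,1}_p$ up to $y=0$, that $\Theta(0,\cdot)=0$, and that $R=\Theta_t-\Theta_{yy}$ is locally bounded. Let $\chi\ge0$ be a smooth compactly supported function that equals one near a given compact set. Near that set, $\Theta$ differs from the Dirichlet heat potential of $\chi R$ by a caloric function that vanishes at $y=0$. Hence, up to a smooth function,
\begin{equation}\label{rep}
\Theta_y(y,t)=\frac12\iint_{z>0}\big[P(z-y,t-s)+P(z+y,t-s)\big](\chi R)(z,s)\,dz\,ds .
\end{equation}
In particular $\Theta_y(0,\cdot)-I[\chi R]$ is smooth, where
\[
I[f](t)=\iint_{y>0}P(y,t-s)f(y,s)\,dy\,ds .
\]

\begin{lemma}\label{lem:A1}
If $R\in C_t^\gamma$ with $\gamma\in[0,1)$ and $\gamma\neq1/2$, then $\Theta_y\in C_t^{\gamma+1/2}$.
\end{lemma}

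\begin{proof}
Let $\Delta_h$ denote the difference in $t$ with step $h$. Since $\int|P|\,dy=Ct^{-1/2}$ and $\int|P_t|\,dy=Ct^{-3/2}$, we have $\|\Delta_hP\|_{L^1(\R^2)}\le C\sqrt h$. With \eqref{rep}, this settles the case $\gamma=0$. In general, the second difference of the integral in \eqref{rep} is bounded by
\[
\|\Delta_hP\|_{L^1}\,\|\Delta_h(\chi R)\|_\infty\le Ch^{\gamma+1/2}.
\]
For exponents in $(0,2)\setminus\{1\}$, such a bound characterises the H\"older class \cite[Chapter V]{Stein}.
\end{proof}

Recall that $Q_\eta=(0,\eta)\times(-\eta^2,\eta^2)$.

\begin{lemma}\label{lem:A2}
Let $f$ be bounded and vanish outside $Q_1$. If $f$ is smooth on $\{y\ge0\}$, then $I[f]$ is smooth. If
\[
\Big(\frac1{|Q_\eta|}\int_{Q_\eta}|f|^4\Big)^{1/4}\le K\eta^\gamma\qquad(0<\eta\le1),
\]
then for small $|t|$,
\[
|I[f](t)-I[f](0)|\le C_\gamma K
\begin{cases}
|t|^{(1+\gamma)/2},&0\le\gamma<1,\\
|t|\log(1/|t|),&\gamma=1,\\
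|t|,&\gamma>1.
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $|P(y,s)|\le C(y+|s|^{1/2})^{-2}$ and $|P_s(y,s)|\le C(y+|s|^{1/2})^{-4}$, while $|Q_\eta|=2\eta^3$. So $P$ is locally in $L^{4/3}$, and the first claim follows by differentiating $f$ under the integral.

Let $\eta_0=2\sqrt{|t|}$. By H\"older's inequality, $Q_{\eta_0}$ contributes at most $CK\eta_0^{1+\gamma}$ to each of $I[f](t)$ and $I[f](0)$. For $\eta\ge\eta_0$, the two kernels differ by at most $C|t|\eta^{-4}$ on $Q_{2\eta}\setminus Q_\eta$. That set therefore contributes at most $CK|t|\eta^{\gamma-1}$ to the difference. Sum over $\eta=2^n\eta_0\le1$.
\end{proof}

\begin{lemma}\label{lem:A3}
Let $\chi=1$ near the origin and let $\kappa\in\R$. Put $f_1=\chi\,y\,\one_{\{s>-y^2/6\}}$ and $f_2=\chi\,\one_{\{s>\kappa y^2\}}$. For small $h>0$,
\[
I[f_1](h)-I[f_1](0)\ge c\,h\log(1/h),\qquad I[f_2](h)-I[f_2](-h)\ge c\sqrt h .
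\]
\end{lemma}

\begin{proof}
Write $I[f](t)=\iint P(y,\tau)f(y,t-\tau)\,dy\,d\tau$. The increments of $\chi$ contribute $O(h)$, and those of the indicators are non-negative. So, for a fixed small $\eta>0$, the first difference is at least
\[
\int_{\sqrt h}^\eta\int_{y^2/6}^{y^2/6+h}yP(y,\tau)\,d\tau\,dy-Ch\ \ge\ ch\int_{\sqrt h}^\eta\frac{dy}y-Ch .
\]
The second is at least
\[
\int_0^{\sqrt h}\int_{|\tau+\kappa y^2|<h}P(y,\tau)\,d\tau\,dy-Ch .
\]
By scaling, the last integral is a positive multiple of $\sqrt h$.
\end{proof}

\section{Proof of Lemma \ref{lem:basic}}\label{app:lemma}

Put $\bar H_i(z)=H_i(z)+\Lambda z_i$. This function is non-decreasing in each coordinate and positively homogeneous. Adding a constant $k$ to all coordinates increases it by $\Lambda k$. Let $X^i$ be the diffusion frozen in regime $i$. For bounded continuous $w:\R\times[0,\infty)\to\R^m$, define
\[
(\mathcal Tw)_i(x,t)=\sup_{\tau\le t}E_x\Big(\int_0^\tau e^{-(r_i+\Lambda)s}\bar H_i\big(w(X^i_s,t-s)\big)ds+e^{-(r_i+\Lambda)\tau}g(X^i_\tau)\Big).
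\]
This is a stopping problem for a non-degenerate diffusion with a bounded continuous running reward. By the classical theory \cite{BL,JLL}, its value $z$ is bounded and continuous, lies in $W^{2,1}_p$ for $t>0$, and solves
\[
\min\{(\partial_t-L_i+\Lambda)z-\bar H_i(w),\ z-g\}=0\quad\text{a.e.}
\]
The map $\mathcal T$ preserves order and is a contraction with constant $\Lambda/(\Lambda+\min_ir_i)$. Its fixed point $V$ therefore satisfies \eqref{VI}.

\smallskip\noindent\textbf{(a)}
Apply the It\^o--Krylov formula to the bounded process
\[
e^{-\int_0^sr_{Y}}\,V_{Y_s}(X_s,t-s),\qquad 0\le s\le t .
\]
For every admissible $\pi$ it is a submartingale up to the first time at which $V=g$, and that time is at most $t$. Hence $V\le v$.

Now choose a Borel minimiser in each $H_i(V(x,t))$ and use it as a feedback rate. The corresponding process exists by thinning a Poisson process of rate $\Lambda$. For these rates the process above is a supermartingale that dominates the discounted payoff. So $V=v$, and the infimum is attained.

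\smallskip\noindent\textbf{(b)}
Since $e^{-x}u_i=1-e^{-x}(1-v_i)$, we must show that $w=v$ has two properties: $w$ is non-decreasing in $t$, and $k=e^{-x}(1-w)$ is non-increasing in $x$. Both hold for $w=(g,\dots,g)$ and pass to uniform limits. It suffices to show that $\mathcal T$ preserves them.

This is clear for the first property. For the second, change measure with density $\exp(X^i_s-x-(r_i-\delta_i)s)$. Under the new measure $X^i$ has drift $\mu_i+2a_i$, and
\begin{multline*}
e^{-x}\big(1-(\mathcal Tw)_i\big)=\inf_{\tau\le t}E^*_x\Big(\int_0^\tau e^{-(\delta_i+\Lambda)s}\Big[r_ie^{-X^i_s}-\bar H_i\big(-k(X^i_s,t-s)\big)\Big]ds\\
+e^{-(\delta_i+\Lambda)\tau}\min\{e^{-X^i_\tau},1\}\Big).
\end{multline*}
Both costs are non-increasing in the state. Solutions driven by the same Brownian motion are ordered like their starting points, so the right side is non-increasing in $x$.

\smallskip\noindent\textbf{(c)}
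We have $v_i\ge e^{-(r_i+\Lambda)t}E_xg(X^i_t)>0$ for $t>0$. For small $\beta>0$ let $e^{b_*}=\beta/(1+\beta)$, and set
\[
\psi(x)=\begin{cases}1-e^x,&x\le b_*,\\(1+\beta)^{-1}e^{-\beta(x-b_*)},&x>b_*.\end{cases}
\]
Then $\psi\in C^{1,1}$ and $g\le\psi\le1$. If $\beta$ is small enough, $L_i\psi\le0$ a.e.\ for every $i$. Since $\bar H_i(\psi,\dots,\psi)=\Lambda\psi$, It\^o's formula gives $\mathcal T(\psi,\dots,\psi)\le\psi$. Hence $g\le v_i\le\psi$, which proves (c).\hfill$\Box$

\end{document}
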